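\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title[A short proof of the hydrodynamic limit]{A short proof of the hydrodynamic limit for Vlasov-type equations with alignment and nonlocal forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal C}
\newcommand{\md}{\mathcal D}
\newcommand{\me}{\mathcal E}
\newcommand{\mf}{\mathcal F}
\newcommand{\mh}{\mathcal H}
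\newcommand{\mi}{\mathcal I}
\newcommand{\ml}{\mathcal L}
\newcommand{\mo}{\mathcal O}
\newcommand{\mr}{\mathcal R}
\newcommand{\mt}{\mathcal T}
\newcommand{\mw}{\mathcal W}
\newcommand{\into}{\int_\om}
\newcommand{\intoo}{\int_{\om\times\om}}
\newcommand{\intr}{\int_{\R^d}}
\newcommand{\intor}{\int_{\om\times\R^d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We give a short proof of the quantitative hydrodynamic limits of Carrillo, Choi, and Jung for a kinetic Cucker--Smale equation with damping, confinement, and Coulombian or regular interactions. The isothermal and the pressureless limits come from one computation: the kinetic equation is tested against a function that is affine in velocity, and the result is added to the free energy inequality. No uniform a priori estimate, moment system, or superposition principle is needed. The outcome is a stability inequality for general data, with an error of order $\e$ in the isothermal case and no error in the pressureless case. We also show by an example that the well-preparedness condition must be understood as it is used in the original proof, and not as it is printed.
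\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kinetic models of swarming describe large groups of agents that attract or repel each other and tend to adopt the velocities of their neighbors. When alignment with the nearest neighbors is much faster than all other effects, the group should move like a compressible fluid. We study this regime for the equation
\begin{equation}\label{kin}
\pa_t f^\e+v\cdot\nabla f^\e+\nabla_v\cdot\big((B^\e-\lambda\nabla V-\lambda\nabla W\star\rho^\e)f^\e\big)
=\frac1\e\nabla_v\cdot\big((v-u^\e)f^\e+\theta\nabla_vf^\e\big).
\end{equation}
Here $f^\e(\cdot,\cdot,t)$ is a probability density on $\om\times\R^d$, the domain $\om$ is $\R^d$ or the unit torus $\T^d$, $d\ge1$, and
\[
\rho^\e=\intr f^\e\,dv,\qquad \rho^\e u^\e=\intr vf^\e\,dv,\qquad
B^\e=-\gamma v+\alpha\intor\phi(x-y)(v'-v)f^\e(y,v')\,dydv'.
\]
The constants $\alpha,\gamma,\lambda$ are nonnegative, the confinement $V$ is locally Lipschitz, and the interaction potential $W$ and the communication weight $\phi\ge0$ are even. The temperature $\theta\in\{0,1\}$ switches the diffusion off or on.

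\subsection{The formal limit and earlier work}
The right-hand side of \eqref{kin} vanishes on the monokinetic states $\rho\otimes\delta_u$ if $\theta=0$, and on the local Maxwellians
\[
M_{\rho,u}:=(2\pi)^{-d/2}\rho\,e^{-|v-u|^2/2}
\]
if $\theta=1$. Inserting these states in the balance of mass and momentum gives the pressureless or isothermal Euler system
\begin{equation}\label{euler}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad
\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\theta\nabla\rho=\rho G,
\end{equation}
where
\[
G:=A[\rho,u]-\lambda\nabla V-\lambda\nabla W\star\rho,\qquad
A[\rho,u](x):=-\gamma u(x)+\alpha\into\phi(x-y)(u(y)-u(x))\rho(y)\,dy.
\]

Rigorous derivations of \eqref{euler} rest on the relative entropy method of Dafermos \cite{Daf}. For $W=0$, the isothermal limit is due to Karper, Mellet, and Trivisa \cite{KMT}, and the pressureless limit to Figalli and Kang \cite{FK}. The pressureless Euler--Poisson system is derived in \cite{Kang}. Carrillo, Choi, and Jung \cite[Theorems 2.1 and 2.2]{CCJ} treated the full model and obtained an error of order $\sqrt\e$; see \cite{CJ} for Riesz potentials and \cite{CK} for barotropic pressures. Their proof begins with bounds on the free energy and its dissipation that are uniform in $\e$. It then compares the system for $(\rho^\e,\rho^\e u^\e)$ with \eqref{euler}, separately for each $\theta$. For $\theta=0$ it also represents $\rho^\e$ by a measure on paths.

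It is known that one can compare $f^\e$ itself with the limit. For $\theta=0$ this is Brenier's modulated energy \cite{Bre}, which was applied to particle systems by Duerinckx and Serfaty \cite[Appendix]{Ser} and, with alignment and the bounded Lipschitz distance, by Carrillo and Choi \cite{CC}. For $\theta=1$, the entropy relative to $M_{\rho,u}$ was used for alignment models by Shvydkoy \cite{Shv1,Shv2}. The closest argument to ours is that of Shvydkoy and Tan \cite{ST}. They reach the rate $\e$, even for nonlinear alignment laws, on the torus, without potentials, and for a smooth positive $\rho$. Their proof also passes through uniform a priori bounds and the moment system.

Our purpose is to prove both theorems of \cite{CCJ} by one short argument. We use the functionals just mentioned, the stress identity of \cite[Lemma 4.8]{KMT}, and the Maxwell stress tensor as in \cite{Bre,LT,CCJ}; the few lines needed from each are reproduced below. The simplification has three sources.
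\begin{itemize}
\item[(a)] The relative entropy differs from the free energy by the integral of a function that is affine in $v$. We use it as a test function in \eqref{kin}. One pointwise identity then replaces the moment system and the relative flux calculus, for both values of $\theta$.
\item[(b)] The non-hydrodynamic effect of damping and alignment is a bounded multiple of the trace of the stress defect, and the stress defect is controlled by the \emph{relative} entropy and the dissipation. All kinetic errors are therefore absorbed at once, and the stage of a priori estimates disappears.
\item[(c)] The bounded Lipschitz distance is estimated by transporting its test function with $u$. This classical duality requires no trajectories of the rough field $u^\e$.
\end{itemize}
As a result, our constants do not depend on $V$, on $\rho$, or on any norm of $f_0^\e$.

We write $\nabla=\nabla_x$, $z^{\otimes2}=z\otimes z$, and $[h]_0^t=h(t)-h(0)$. The identity matrix is $\I$, and $\mw^{k,p}$ are the Sobolev spaces, with $\mw^{0,\infty}=L^\infty$. We set $u^\e=0$ where $\rho^\e=0$. A term with a vanishing coefficient is understood to be absent.

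Section \ref{sec_main} contains the statements, and Section \ref{sec_proof} the proof. Appendix \ref{app_rough} supplies the approximation arguments that are needed only for nonsmooth solutions or at spatial infinity. Appendix \ref{app_ex} discusses the hypotheses and is not used in the proof.

\section{Preliminaries and main results}\label{sec_main}

\subsection{Free energy and relative entropy}
The free energy, its dissipation, and the stress defect are
\begin{gather*}
\mf:=\intor\Big(\frac{|v|^2}2+\theta\log f^\e+\lambda V+\frac\lambda2W\star\rho^\e\Big)f^\e\,dxdv,\\
\md:=\intor\frac{|(v-u^\e)f^\e+\theta\nabla_vf^\e|^2}{f^\e}\,dxdv,\qquad
S:=\intr\big((v-u^\e)^{\otimes2}-\theta\I\big)f^\e\,dv.
\end{gather*}
The free energy inequality reads
\begin{equation}\label{free}
[\mf]_0^t+\frac1\e\int_0^t\md\,ds\le\int_0^t\intor(v\cdot B^\e-\theta\nabla_v\cdot B^\e)f^\e\,dxdvds.
\end{equation}
For smooth solutions it is an equality, obtained on multiplying \eqref{kin} by $|v|^2/2+\theta\log f^\e+\lambda V+\lambda W\star\rho^\e$. For weak solutions it is the usual admissibility condition.

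The field $B^\e$ is affine in $v$. With $A^\e:=A[\rho^\e,u^\e]$ and $a^\e:=\gamma+\alpha\phi\star\rho^\e$, we have
\begin{equation}\label{affine}
B^\e=A^\e-a^\e(v-u^\e),\qquad\mbox{hence}\qquad
\intr(v\cdot B^\e-\theta\nabla_v\cdot B^\e)f^\e\,dv=\rho^\e u^\e\cdot A^\e-a^\e\tr S.
\end{equation}

For a probability density $\rho$ and a vector field $u$, define
\[
\mh(f^\e|\rho,u):=\intor\Big(\frac{|v-u|^2}2+\theta\log\frac{(2\pi)^{d/2}f^\e}{\rho}\Big)f^\e\,dxdv.
\]
For $\theta=1$ this equals $\int f^\e\log(f^\e/M_{\rho,u})$. Recall Pinsker's inequality $\int p\log(p/q)\ge\frac12\|p-q\|_{L^1}^2$ for probability densities $p,q$. Expanding the square around $u^\e$ gives
\begin{equation}\label{split}
\mh(f^\e|\rho,u)=\mh(f^\e|\rho^\e,u^\e)+\frac12\into\rho^\e|u^\e-u|^2\,dx+\theta\into\rho^\e\log\frac{\rho^\e}\rho\,dx,
\end{equation}
and all three terms are nonnegative.

\begin{lemma}\label{lem_stress}
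If $f^\e$ has finite kinetic energy and $\md<\infty$, then
$\|S\|_{L^1}^2\le\big(4\mh(f^\e|\rho,u)+2\theta d\big)\md$.
\end{lemma}
\begin{proof}
Integration by parts in $v$ gives $S=\intr(v-u^\e)\otimes\big((v-u^\e)f^\e+\theta\nabla_vf^\e\big)dv$. By the Cauchy--Schwarz inequality,
\[
\|S\|_{L^1}^2\le\md\intor|v-u^\e|^2f^\e\,dxdv\le\md K,\qquad K:=\intor|v-u|^2f^\e\,dxdv.
\]
If $\theta=0$, then $K=2\mh(f^\e|\rho,u)$. If $\theta=1$, the entropy of $f^\e$ relative to the probability density $(4\pi)^{-d/2}\rho e^{-|v-u|^2/4}$ equals $\mh(f^\e|\rho,u)-\frac14K+\frac d2\log2$, and it is nonnegative.
\end{proof}

\subsection{Main results}
As in \cite{CCJ}, we assume $\phi\in\mw^{1-\theta,\infty}(\om)$ and consider two classes of potentials, which we label by $\kappa$.
\begin{itemize}
\item[(i)] \emph{Coulombian case} ($\kappa=1$): $W$ is the fundamental solution, $-\Delta W=\delta_0$ on $\R^d$ or $-\Delta W=\delta_0-1$ on $\T^d$.
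\item[(ii)] \emph{Regular case} ($\kappa=0$): $\nabla W\in\mw^{1-\theta,\infty}(\om)$.
\end{itemize}
The matching distance between densities is
\[
d_\theta(\rho_1,\rho_2):=\sup\Big\{\into g\,(\rho_1-\rho_2)\,dx:\ \|g\|_{\mw^{1-\theta,\infty}}\le1\Big\}.
\]
Thus $d_1$ is the $L^1$ distance and $d_0=d_{BL}$ is the bounded Lipschitz distance. We also set
\[
\mt:=\pa_t+v\cdot\nabla,\qquad \ml:=\mt+b\cdot\nabla_v+\frac\theta\e\Delta_v,\qquad
b:=B^\e-\lambda\nabla V-\lambda\nabla W\star\rho^\e-\frac{v-u^\e}\e.
\]

\begin{definition}\label{def_weak}
A weakly continuous curve of probability densities $f^\e\in L^\infty(\om\times\R^d\times(0,T))$ is a weak solution of \eqref{kin} if:
\begin{itemize}
\item[(i)] the free energy and the interaction force converge absolutely, that is, $(|v|^2+\theta|\log f^\e|+|V|+|W|\star\rho^\e)f^\e$ is bounded in $L^1(\om\times\R^d)$ for $t\in[0,T]$, and $\rho^\e(|\nabla W|\star\rho^\e)\in L^1(\om\times(0,T))$;
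\item[(ii)] for $t\in[0,T]$, the inequality \eqref{free} holds, and
\begin{equation}\label{weak}
\Big[\intor\psi f^\e\,dxdv\Big]_0^t=\int_0^t\intor f^\e\,\ml\psi\,dxdvds\qquad\mbox{for all }\psi\in\mc_c^\infty(\om\times\R^d\times[0,T]).
\end{equation}
\end{itemize}
\end{definition}

\begin{definition}\label{def_strong}
A strong solution of \eqref{euler} is a distributional solution
\[
(\rho,u)\in\mc([0,T];L^1(\om))\times\mc([0,T];\mw^{1,\infty}(\om))
\]
such that $\rho(t)$ is a probability density and $\sup_t\into\rho\,(|W|\star\rho)\,dx<\infty$. For $\theta=0$, the momentum equation is understood as $\pa_tu+u\cdot\nabla u=G$ in all of $\om$.
\end{definition}

\begin{remark}\label{rmk_def}
These definitions spell out what is used in the proofs of \cite{CCJ}. The inequality \eqref{free} is the integrated form of \cite[Lemma 2.1]{CCJ}, and solutions satisfying it are the subject of \cite[Section 5]{CCJ}. We do not revisit the existence theory. No bound in Definition \ref{def_weak} has to be uniform in $\e$. The condition on the force gives a meaning to the momentum balance used in \cite{CCJ}. It is automatic in the regular case, and also in the Coulombian case for $d\le3$, by $\rho^\e\in L^\infty(0,T;L^{(d+2)/d})$ and the Hardy--Littlewood--Sobolev inequality.

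For $\theta=0$, the two forms of the momentum equation agree when $\rho>0$. The computation in \cite{CCJ} divides by $\rho$, and the result fails if $u$ is left arbitrary in the vacuum; see Appendix \ref{app_ex}. For $\theta=1$, we assume neither positivity nor differentiability of $\rho$.
\end{remark}

We measure the error and its macroscopic dissipation by
\begin{align*}
\me&:=\mh(f^\e|\rho,u)+\frac{\kappa\lambda}2\|\nabla W\star(\rho^\e-\rho)\|_{L^2}^2+(1-\theta)\,d_{BL}^2(\rho^\e,\rho),\\
\mr&:=\gamma\into\rho^\e|u^\e-u|^2\,dx+\frac\alpha2\intoo\phi(x-y)\,|(u^\e-u)(x)-(u^\e-u)(y)|^2\rho^\e(x)\rho^\e(y)\,dxdy.
\end{align*}

\begin{theorem}\label{thm}
Let $\theta\in\{0,1\}$ and $0<\e\le1$. Let $f^\e$ be a weak solution of \eqref{kin} and $(\rho,u)$ a strong solution of \eqref{euler} on $[0,T]$. In both the Coulombian and the regular case,
\[
\me(t)+\int_0^t\Big(\mr+\frac{\md}{2\e}\Big)ds\le C\big(\me(0)+\theta\e\big)\qquad\mbox{for }0\le t\le T.
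\]
The constant $C$ depends only on $d$, $T$, $\alpha$, $\gamma$, $\lambda$, $\sup_t\|u\|_{\mw^{1,\infty}}$, $\|\phi\|_{\mw^{1-\theta,\infty}}$, and, in the regular case, $\|\nabla W\|_{\mw^{1-\theta,\infty}}$.
\end{theorem}

The two theorems of \cite{CCJ} concern well-prepared data:
\begin{itemize}
\item[{\bf(A1)}] $\into\rho_0^\e|u_0^\e-u_0|^2\,dx+\theta\into\rho_0^\e\log(\rho_0^\e/\rho_0)\,dx=\mo(\sqrt\e)$;
\item[{\bf(A2)}] $\mh(f_0^\e|\rho_0^\e,u_0^\e)=\mo(\sqrt\e)$;
\item[{\bf(A3)}] $d_{BL}^2(\rho_0^\e,\rho_0)=\mo(\sqrt\e)$ if $\theta=0$.
\end{itemize}

\begin{corollary}[{\cite[Theorems 2.1 and 2.2]{CCJ}}]\label{cor}
In the setting of Theorem \ref{thm}, assume {\bf(A1)}--{\bf(A3)}. Then, for $t\le T$ and with $C$ independent of $\e$,
\begin{multline*}
\frac12\into\rho^\e|u^\e-u|^2\,dx+\theta\into\rho^\e\log\frac{\rho^\e}\rho\,dx+(1-\theta)\,d_{BL}^2(\rho^\e,\rho)
+\frac{\kappa\lambda}2\|\nabla W\star(\rho^\e-\rho)\|_{L^2}^2+\int_0^t\mr\,ds\\
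\le C\sqrt\e+C\kappa\|\nabla W\star(\rho_0^\e-\rho_0)\|_{L^2}^2.
\end{multline*}
If $\theta=1$, the same bound holds for $\|f^\e-M_{\rho,u}\|_{L^1}^2$.
\end{corollary}

\begin{remark}\label{rmk_data}
Conditions {\bf(A1)} and {\bf(A3)} are those of \cite{CCJ}. In place of {\bf(A2)}, that paper prints
\begin{equation}\label{printed}
\int|v|^2f_0^\e-\int\rho_0|u_0|^2=\mo(\sqrt\e),\qquad
\theta\Big(\int f_0^\e\log f_0^\e-\int\rho_0\log\rho_0\Big)=\mo(\sqrt\e).
\end{equation}
The proofs there invoke \eqref{printed} to bound the gap between the free energy of $f_0^\e$ and that of its own moments $(\rho_0^\e,u_0^\e)$; see the term $J_2^\e$ in \cite[Proposition 3.1]{CCJ}, and \cite[Proposition 4.1]{CCJ}. With the normalizing constant $\frac{\theta d}2\log2\pi$ restored, that bound is exactly {\bf(A2)}.

The printed form cannot be kept, as we show in Appendix \ref{app_ex}. For $\theta=1$ it is incompatible with {\bf(A1)} on the torus. For $\theta=0$, Theorem \ref{thm} gives the rate $\e^{1/4}$ under {\bf(A1)}, {\bf(A3)}, and \eqref{printed}, and no better rate holds in general.
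\end{remark}

\subsection{Proof of Corollary \ref{cor}}
By \eqref{split} at time $0$, the right-hand side controls $\me(0)+\theta\e$. By \eqref{split} at time $t$, the left-hand side is at most $\me(t)+\int_0^t\mr\,ds$. Theorem \ref{thm} joins the two, and the last assertion follows from Pinsker's inequality. \qed

\section{Hydrodynamic limit from kinetic to Euler equations}\label{sec_proof}

We may assume $\me(0)<\infty$. Throughout this section, $\mh=\mh(f^\e|\rho,u)$, $A=A[\rho,u]$, $D_t=\pa_t+u\cdot\nabla$, and
\[
w:=u^\e-u,\qquad\mu:=\rho^\e-\rho,\qquad\Phi:=W\star\rho,\qquad\Phi^\e:=W\star\rho^\e,\qquad E:=\nabla W\star\mu.
\]
The flow $X_t$ of the Lipschitz field $u$ is bi-Lipschitz, and $\rho(t)=X_t\#\rho_0$. We shall use \eqref{weak} with test functions that are not compactly supported or smooth. This is justified in Appendix \ref{app_test}.

\subsection{Relative entropy inequality}
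The Euler system enters through the following pointwise identity.

\begin{lemma}\label{lem_ell}
The function $\ell:=\frac12|v-u|^2-\theta\log\rho$ satisfies
\[
\mt\ell=-Q,\qquad Q:=(v-u)\cdot G+\big((v-u)^{\otimes2}-\theta\I\big):\nabla u.
\]
\end{lemma}
\begin{proof}
We have $\mt=D_t+(v-u)\cdot\nabla$, while \eqref{euler} says that $D_tu=G-\theta\nabla\log\rho$ and $D_t\rho=-\rho\nabla\cdot u$. Hence
\[
\mt\frac{|v-u|^2}2=-(v-u)\cdot(G-\theta\nabla\log\rho)-(v-u)^{\otimes2}:\nabla u,\qquad
\theta\,\mt\log\rho=\theta(v-u)\cdot\nabla\log\rho-\theta\nabla\cdot u,
\]
and we subtract. For $\theta=0$ this applies to every strong solution, because $\pa_tu=G-u\cdot\nabla u\in L^1_{loc}$. For $\theta=1$ it applies to $\mc^1$ solutions with $\rho>0$, and Appendix \ref{app_ell} covers the others.
\end{proof}

\begin{proposition}\label{prop}
For $0\le t\le T$,
\begin{equation}\label{rel}
[\mh]_0^t+\frac1\e\int_0^t\md\,ds\le\int_0^t\into\Big(\rho^\e w\cdot(A^\e-A)-\rho^\e w^{\otimes2}:\nabla u-(\nabla u+a^\e\I):S\Big)dxds+\lambda\mi(t),
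\end{equation}
where $\mi$ collects the terms that contain $W$:
\[
\mi(t):=\int_0^t\into\rho^\e\big(u\cdot\nabla\Phi^\e+(1-\kappa)w\cdot\nabla\Phi-\kappa D_t\Phi\big)\,dxds-\Big[\into\rho^\e\Big(\frac12\Phi^\e-\kappa\Phi\Big)dx\Big]_0^t.
\]
\end{proposition}
\begin{proof}
We take the test function
\begin{equation}\label{psi}
\psi:=\ell-\frac{|v|^2}2-\lambda V-\kappa\lambda\Phi,
\end{equation}
which is chosen so that
\[
\mf+\intor\psi f^\e\,dxdv=\mh+\lambda\into\rho^\e\Big(\frac12\Phi^\e-\kappa\Phi\Big)dx-\frac{\theta d}2\log2\pi.
\]
Since $\nabla_v\psi=-u$, Lemma \ref{lem_ell} gives $\ml\psi=-Q-\lambda v\cdot\nabla V-\kappa\lambda\mt\Phi-u\cdot b$. The terms with $\nabla V$ cancel, and by \eqref{affine} we are left with
\begin{equation}\label{Lpsi}
\begin{aligned}
\ml\psi={}&-(v-u)\cdot A-u\cdot A^\e-\big((v-u)^{\otimes2}-\theta\I\big):\nabla u+(a^\e+\e^{-1})\,u\cdot(v-u^\e)\\
&+\lambda\big(u\cdot\nabla\Phi^\e+(1-\kappa)(v-u)\cdot\nabla\Phi-\kappa D_t\Phi\big).
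\end{aligned}
\end{equation}
Integrated against $f^\e\,dv$, the first line becomes
\[
-\rho^\e w\cdot A-\rho^\e u\cdot A^\e-(\rho^\e w^{\otimes2}+S):\nabla u,
\]
and the second becomes $\lambda$ times the first integrand in $\mi$. Now add \eqref{weak} to \eqref{free}, whose integrand is $\rho^\e u^\e\cdot A^\e-a^\e\tr S$ by \eqref{affine}.
\end{proof}

\subsection{Coulombian and regular interactions}

\begin{lemma}\label{lem_int}
The interaction term has the following form.
\begin{itemize}
\item[(i)] Coulombian case: $\displaystyle\mi(t)=-\frac12\big[\|E\|_{L^2}^2\big]_0^t+\int_0^t\into\Big(E^{\otimes2}-\frac12|E|^2\I\Big):\nabla u\,dxds$.
\item[(ii)] Regular case: $\displaystyle\mi(t)=-\int_0^t\into\rho^\e w\cdot E\,dxds$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Consider the symmetric kernel $k(x,y):=\nabla W(x-y)\cdot(u(x)-u(y))$. Since $\nabla W$ is odd and $\rho(t)=X_t\#\rho_0$,
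\[
\into\rho^\e u\cdot\nabla\Phi^\e\,dx=\frac12\intoo k\,\rho^\e\otimes\rho^\e,\qquad
D_t\Phi=\into k(\cdot,y)\rho(y)\,dy,\qquad
\frac d{dt}\into\rho\Phi\,dx=\intoo k\,\rho\otimes\rho.
\]
Completing the squares, we find
\[
\mi(t)=\frac12\int_0^t\intoo k\,\mu\otimes\mu\,ds-\frac12\Big[\into\mu\,W\star\mu\,dx\Big]_0^t.
\]
The field $E$ is a gradient and $\nabla\cdot E=-\mu$, so $\nabla\cdot(E^{\otimes2}-\frac12|E|^2\I)=-\mu E$. Integration by parts (see Appendix \ref{app_coul} for nonsmooth $\mu$) gives
\begin{equation}\label{maxwell}
\into\mu\,W\star\mu\,dx=\|E\|_{L^2}^2,\qquad
\frac12\intoo k\,\mu\otimes\mu=\into\Big(E^{\otimes2}-\frac12|E|^2\I\Big):\nabla u\,dx.
\end{equation}

(ii) Testing \eqref{weak} with $W(x-\cdot)$ gives $\pa_t\Phi^\e(x)=-\into\nabla W(x-y)\cdot(\rho^\e u^\e)(y)\,dy$. Testing with $\Phi^\e$ then gives $\frac12[\into\rho^\e\Phi^\e dx]_0^t=\int_0^t\into\rho^\e u^\e\cdot\nabla\Phi^\e\,dxds$. We insert this in the definition of $\mi$.
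\end{proof}

\subsection{Proof of Theorem \ref{thm}}
By \eqref{split}, and by Pinsker's inequality if $\theta=1$,
\begin{equation}\label{basic}
\|\rho^\e w\|_{L^1}^2\le\into\rho^\e|w|^2\,dx\le2\me,\qquad d_\theta^2(\rho^\e,\rho)\le2\me.
\end{equation}
We estimate the terms on the right of \eqref{rel}. \medskip

\noindent{\bf Stress terms.} We have $0\le a^\e\le\gamma+\alpha\|\phi\|_{L^\infty}$ and $\e\le1$. Lemma \ref{lem_stress} and Young's inequality therefore give
\[
\into\big|\rho^\e w^{\otimes2}:\nabla u+(\nabla u+a^\e\I):S\big|\,dx\le C\me+C\sqrt{(\me+\theta)\md}\le\frac{\md}{2\e}+C\me+C\theta\e.
\]

\noindent{\bf Damping and alignment.} Write
\[
A^\e-A=A[\rho^\e,w]+\alpha\into\phi(x-y)(u(y)-u(x))\mu(y)\,dy.
\]
As a function of $y$, the factor in front of $\mu$ is bounded in $\mw^{1-\theta,\infty}$, uniformly in $x$. So the last term is bounded by $Cd_\theta(\rho^\e,\rho)$. Since $\phi$ is even, $\into\rho^\e w\cdot A[\rho^\e,w]\,dx=-\mr$. By \eqref{basic},
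\[
\into\rho^\e w\cdot(A^\e-A)\,dx\le-\mr+C\me.
\]

\noindent{\bf Interaction.} In the regular case, $\|E\|_{L^\infty}\le Cd_\theta(\rho^\e,\rho)$ by the definition of $d_\theta$. Thus Lemma \ref{lem_int} and \eqref{basic} give, in both cases,
\[
\lambda\mi(t)\le-\frac{\kappa\lambda}2\big[\|E\|_{L^2}^2\big]_0^t+C\int_0^t\me\,ds.
\]

\noindent{\bf Bounded Lipschitz distance.} Let $\theta=0$. Fix $t$ and $g$ with $\|g\|_{\mw^{1,\infty}}\le1$, and put $\zeta(\cdot,s):=g\circ X_t\circ X_s^{-1}$. Then $\|\zeta(\cdot,s)\|_{\mw^{1,\infty}}\le C$, and $\zeta$ is constant along the flow. Hence $\into\zeta\rho\,dx$ is constant in time and $\ml\zeta=(v-u)\cdot\nabla\zeta$. By \eqref{weak},
\[
\into g\,\mu(t)\,dx=\into\zeta(\cdot,0)\,\mu(0)\,dx+\int_0^t\into\rho^\e w\cdot\nabla\zeta\,dxds.
\]
Taking the supremum over $g$ and using \eqref{basic}, we get $d_{BL}^2(\rho^\e(t),\rho(t))\le C\me(0)+C\int_0^t\me\,ds$. \medskip

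We insert the first three estimates in \eqref{rel} and, if $\theta=0$, add the fourth. This gives
\[
\me(t)+\int_0^t\Big(\mr+\frac{\md}{2\e}\Big)ds\le C\big(\me(0)+\theta\e\big)+C\int_0^t\me\,ds.
\]
For fixed $\e$ the function $\me$ is bounded, because the time integrals in \eqref{rel} and Lemma \ref{lem_int} converge absolutely. Gr\"onwall's lemma finishes the proof. \qed

\appendix

\section{Approximation arguments}\label{app_rough}

Below, $\mt\psi=h$ means that $h\in L^1_{loc}(\om\times\R^d\times[0,T])$ and that, for every $t$,
\[
\psi(x+tv,v,t)=\psi(x,v,0)+\int_0^th(x+sv,v,s)\,ds\qquad\mbox{for a.e. }(x,v).
\]
For $\psi\in\mc([0,T];L^1_{loc})$ this is the same as the distributional identity. The chain rule holds for this derivative.

\subsection{Lemma \ref{lem_ell} for nonsmooth isothermal flows}\label{app_ell}
Let $\theta=1$. For every Lipschitz field $\xi$ with compact support in $\om\times(0,T)$, the momentum equation gives
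\begin{equation}\label{mom}
\iint\rho\,(u\cdot D_t\xi+\nabla\cdot\xi+G\cdot\xi)\,dxdt=0.
\end{equation}
We mollify along trajectories: for an even mollifier $\eta_\delta$, let $h_\delta(X_t(y),t):=\int\eta_\delta(t-s)h(X_s(y),s)\,ds$. In the coordinates $(y,t)$, the operator $D_t$ is $\pa_t$ and the measure $\rho\,dxdt$ is $\rho_0(y)\,dydt$. So $h\mapsto h_\delta$ is symmetric for this measure and commutes with $D_t$, and $D_t$ is antisymmetric. The mollification also preserves Lipschitz bounds in $x$, up to a constant.

Fix $v$ and $\varphi\in\mc_c^\infty(\om\times(0,T))$. Let $\Gamma(z):=(2\pi)^{-d/2}e^{-|v-z|^2/2}$, with gradient $\Gamma'(z)=(v-z)\Gamma(z)$, and take $\xi=(\varphi\Gamma'(u_\delta))_\delta$. The first term of \eqref{mom} is
\[
\iint\rho\,u_\delta\cdot D_t(\varphi\Gamma'(u_\delta))=-\iint\rho\,\varphi\,D_t\Gamma(u_\delta)=\iint\rho\,\Gamma(u_\delta)D_t\varphi.
\]
As $\delta\to0$, we have $\xi\to\varphi(v-u)\Gamma(u)$ uniformly. The spatial gradients stay bounded, so they converge weakly-$*$ in $L^\infty$. Since $\rho\Gamma(u)=M:=M_{\rho,u}$, the limit of \eqref{mom} is $\iint M(\mt\varphi+Q\varphi)\,dxdt=0$. Thus $\mt M=QM$ in distributions. Here $Q\in L^1_{loc}$, because $\nabla W\in L^1+L^\infty$. Solving this linear equation along lines, we obtain, for every $t$,
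\[
M(x+tv,v,t)=M(x,v,0)\exp\int_0^tQ(x+sv,v,s)\,ds\qquad\mbox{for a.e. }(x,v).
\]
In particular, for a.e. $(x,v)$, we have $\rho(x+tv,t)>0$ if and only if $\rho_0(x)>0$. As $\rho_0\not\equiv0$, it follows that $\rho(t)>0$ a.e. for $t>0$, and then that $\rho_0>0$ a.e. Taking logarithms gives $\mt\ell=-Q$. \qed

\subsection{Coulombian integrals}\label{app_coul}
We use the following classical facts of potential theory; see \cite[Chapter I]{Lan}. (For $d=1$ they are elementary, and on $\T^d$ one uses Fourier series.) Let $\rho_1,\rho_2$ be probability densities with $\int\rho_i(|W|\star\rho_i)<\infty$. Then $\int\rho_1(|W|\star\rho_2)$ is finite, and for $d\ge3$ it is bounded in terms of these two integrals. Moreover, the first identity in \eqref{maxwell} holds for $\mu=\rho_1-\rho_2$.

Since $u$ is bounded and Lipschitz, $|k(x,y)|\le C\omega(x-y)$, where $\omega=1$ for $d\le2$ and $\omega(x)=|x|^{2-d}\le C(1+|W(x)|)$ for $d\ge3$. So all integrals of $k$ in Lemma \ref{lem_int} converge absolutely and are bounded in time.

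The second identity in \eqref{maxwell} holds for a spatial mollification $\eta_\delta\star\mu$, which lies in $L^1\cap L^\infty$ and has the field $\eta_\delta\star E\in H^1$. Let $\delta\to0$. The right-hand side converges because $E\in L^2$. On the left we move the mollifiers onto $k$. The resulting kernels tend to $k$ off the diagonal and are bounded by $C\,\omega\star\eta_\delta\star\eta_\delta\le C\omega$, so dominated convergence applies.

\subsection{Admissible test functions}\label{app_test}
We truncate the values of the test function, in the spirit of \cite{DL}. No growth condition on $V$ or $\log\rho$ is then needed.

\begin{lemma}\label{lem_test}
Let $\psi$ be affine in $v$, with $\nabla_v\psi$ bounded, $\mt\psi\in L^1_{loc}$, and $f^\e\ml\psi\in L^1(\om\times\R^d\times(0,t))$. Suppose that $\psi f^\e$ is integrable at time $0$ and that its negative part is integrable at time $t$. Then $\psi f^\e$ is integrable at time $t$, and \eqref{weak} holds.
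\end{lemma}
\begin{proof}
Put $\psi_n:=n\tanh(\psi/n)$, so that
\[
\ml\psi_n=\tanh'(\psi/n)\,\ml\psi+\frac\theta{n\e}\tanh''(\psi/n)|\nabla_v\psi|^2.
\]
Let $\chi$ be a smooth cutoff. Then \eqref{weak} holds for $\psi_n\chi(x/R)\chi(v/R')$, where the cutoff in $x$ is omitted on $\T^d$. Indeed, we may mollify first in $x$, which commutes with $\mt$, and then in $(v,t)$. The $\mt$-derivatives and the values at times $0$ and $t$ converge in $L^1$, and $f^\e$ is bounded. The $v$-derivatives converge boundedly a.e., and $(1+|b|)f^\e$ is locally integrable.

Let $R'\to\infty$ and then $R\to\infty$. The terms with derivatives of the cutoffs disappear, since $\psi_n$ and $\nabla_v\psi_n$ are bounded, $|b|f^\e$ is integrable over bounded sets of $x$, and $|v|f^\e$ is integrable. Finally let $n\to\infty$. We use monotone convergence for the positive part at time $t$ and dominated convergence for all other terms.
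\end{proof}

The lemma applies directly to the Lipschitz functions $W(x-\cdot)$, $\Phi^\e$ (regular case), and $\zeta$ of Section \ref{sec_proof}. Consider the function \eqref{psi}. By \eqref{Lpsi}, Definition \ref{def_weak}(i), and Appendix \ref{app_coul}, $f^\e\ml\psi$ is integrable, and so is every term of $\psi f^\e$ at each time, except possibly $-\theta f^\e\log\rho$. The negative part of this term is integrable because $f^\e\log M_{\rho,u}\le f^\e\log f^\e+M_{\rho,u}$. At time $0$, its positive part is integrable because $\me(0)<\infty$.

\section{On the hypotheses}\label{app_ex}

We prove the claims of Remarks \ref{rmk_def} and \ref{rmk_data}. Assume {\bf(A1)}, {\bf(A3)}, and \eqref{printed}. Then $d_\theta(\rho_0^\e,\rho_0)=\mo(\e^{1/4})$, and so
\[
K_0:=\int|v-u_0|^2f_0^\e=\Big(\int|v|^2f_0^\e-\int\rho_0|u_0|^2\Big)-2\int\rho_0^\e(u_0^\e-u_0)\cdot u_0-\int(\rho_0^\e-\rho_0)|u_0|^2=\mo(\e^{1/4}).
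\]
If $\theta=1$ and $\om=\T^d$, comparison with the Gaussian of mean $u_0$ and temperature $K_0$ gives $\int f_0^\e\log f_0^\e\ge-\frac d2\log(2\pi K_0)-\frac12\to\infty$. This contradicts \eqref{printed}. If $\theta=0$, then $\mh(f_0^\e|\rho_0,u_0)=K_0/2$, and Theorem \ref{thm} gives Corollary \ref{cor} with $\e^{1/4}$ in place of $\sqrt\e$.

To see that this rate is sharp, take $\om=\R$, $\theta=\gamma=0$, and $V=W=\phi=0$. A uniform probability density on a centered ellipse, with moments $(p,q,r)=(\langle x^2\rangle,\langle xv\rangle,\langle v^2\rangle)$, has local velocity $qx/p$. The characteristics of \eqref{kin} are then linear, so such densities form exact solutions, with
\[
p'=2q,\qquad q'=r,\qquad r'=-\frac2\e\Big(r-\frac{q^2}p\Big),\qquad\mbox{hence}\qquad(pr-q^2)'=-\frac2\e(pr-q^2).
\]
Start from $(\e^3,0,1)$. On $[0,\e]$ we have $r\ge e^{-2}$, and therefore $p(\e)\ge e^{-2}\e^2$. At $t=\e$ it follows that
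\[
\frac{q^2}p=r-\frac{e^{-2}\e^3}p\ge e^{-2}-\e.
\]

Let $m:=\e^{1/4}$, and use Galilean invariance. Let $g_1$ be the solution with initial centered moments $(1,0,\e)$ and mean velocity $1-m/2$. Let $g_2$ be the solution with initial centered moments $(\e^3,0,1)$ and mean velocity $1$, placed so far away that the spatial supports stay disjoint on $[0,T]$. Then $f^\e:=(1-m)g_1+mg_2$ is a weak solution. The spatial marginal $\rho_0$ of $g_1(0)$ does not depend on $\e$, and $(\rho,u):=(\rho_0(x-t),1)$ is a strong solution. Conditions {\bf(A1)}, {\bf(A3)}, and \eqref{printed} hold, since
\[
\int\rho_0^\e|u_0^\e-1|^2\le m^2,\qquad d_{BL}(\rho_0^\e,\rho_0)\le2m,\qquad
\int v^2f_0^\e=(1-m)\Big(\big(1-\tfrac m2\big)^2+\e\Big)+2m=1+\mo(m^2).
\]
However, $\int\rho^\e|u^\e-u|^2\,dx\ge(e^{-2}-\e)\,\e^{1/4}$ at $t=\e$.

Finally, give both $g_1$ and $g_2$ the initial moments $(1,0,\e)$ and mean velocity $1$, so that {\bf(A1)}--{\bf(A3)} hold. Let $u:=1+t\chi(x)$, where the cutoff $\chi$ equals $1$ on the spatial support of $g_2$ and $0$ on that of $\rho$, for all $t\le T$. The conservative system \eqref{euler} is still satisfied, but $\int\rho^\e|u^\e-u|^2\,dx\ge t^2\e^{1/4}$. So the velocity equation cannot be dropped in the vacuum.

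\begin{thebibliography}{99}

\bibitem{Bre} Y. Brenier, Convergence of the Vlasov--Poisson system to the incompressible Euler equations, Comm. Partial Differential Equations 25 (2000), 737--754.

\bibitem{CC} J. A. Carrillo and Y.-P. Choi, Mean-field limits: from particle descriptions to macroscopic equations, Arch. Ration. Mech. Anal. 241 (2021), 1529--1573.

\bibitem{CCJ} J. A. Carrillo, Y.-P. Choi, and J. Jung, Quantifying the hydrodynamic limit of Vlasov-type equations with alignment and nonlocal forces, Math. Models Methods Appl. Sci. 31 (2021), 327--408. Statements and numbering refer to the July 2020 preprint, arXiv:2007.04613.

\bibitem{CK} J. A. Carrillo and D. Koo, Hydrodynamic limit from nonlinear Fokker--Planck to barotropic Euler equations, arXiv:2606.28936.

\bibitem{CJ} Y.-P. Choi and J. Jung, Modulated energy estimates for singular kernels and their applications to asymptotic analyses for kinetic equations, arXiv:2112.12374.

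\bibitem{Daf} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Ration. Mech. Anal. 70 (1979), 167--179.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

\bibitem{FK} A. Figalli and M.-J. Kang, A rigorous derivation from the kinetic Cucker--Smale model to the pressureless Euler system with nonlocal alignment, Anal. PDE 12 (2019), 843--866.

\bibitem{Kang} M.-J. Kang, From the Vlasov--Poisson equation with strong local alignment to the pressureless Euler--Poisson system, Appl. Math. Lett. 79 (2018), 85--91.

\bibitem{KMT} T. K. Karper, A. Mellet, and K. Trivisa, Hydrodynamic limit of the kinetic Cucker--Smale flocking model, Math. Models Methods Appl. Sci. 25 (2015), 131--163.

\bibitem{Lan} N. S. Landkof, Foundations of Modern Potential Theory, Springer, 1972.

\bibitem{LT} C. Lattanzio and A. E. Tzavaras, From gas dynamics with large friction to gradient flows describing diffusion theories, Comm. Partial Differential Equations 42 (2017), 261--290.

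\bibitem{Ser} S. Serfaty, Mean field limit for Coulomb-type flows, with an appendix by M. Duerinckx and S. Serfaty, Duke Math. J. 169 (2020), 2887--2935.

\bibitem{Shv1} R. Shvydkoy, Global hypocoercivity of kinetic Fokker--Planck-Alignment equations, arXiv:2107.10322.

\bibitem{Shv2} R. Shvydkoy, Environmental averaging, arXiv:2211.00117.

\bibitem{ST} R. Shvydkoy and C. Tan, Isothermal hydrodynamic limit for kinetic flocking models with nonlinear velocity alignment, arXiv:2609.30457.

\end{thebibliography}

\end{document}
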